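\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Vir}{{\mathcal{V}\mathrm{ir}}}
\newcommand{\aff}{{\widehat{\mathfrak{sl}}_2}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ep}{\epsilon}
\newcommand{\bphi}{\boldsymbol{\phi}}
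\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Simple modular Virasoro and affine $\mathfrak{sl}_2$ vertex algebras\\ and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the irreducible $\BN$-graded modules of the simple Virasoro and affine $\mathfrak{sl}_2$ vertex algebras in characteristic $p$, for parameters in the prime field. We prove that their highest weights lie in an explicit multidimensional box, computed by the Euclidean algorithm, and that every vertex of this box occurs. When the box has no other lattice points this is a complete classification, and it covers families with arbitrarily many modules. It follows that the number of modules conjectured by Jiao, Li and Mu is wrong for all but $O(p^{1/3+\varepsilon})$ levels. It also follows that the Ising model is the only nontrivial minimal model that keeps all its modules for almost all primes.
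\end{abstract}

\section{Introduction}
Over $\BC$, the irreducible modules of the simple vertex algebras $L_{\Vir}(c,0)$ and $L_{\aff}(\ell,0)$ have been known since the 1990's (see \cite{FZ}, \cite{W93}, \cite{AM}, \cite{DLM}). Much less is known over a field $\BF$ of characteristic $p$. Dong and Ren extended Zhu's theory to this setting in \cite{DR1} and treated $c=\frac12$ in \cite{DR2}. For recent work on the Virasoro case see \cite{Gr}, \cite{Hu}, and for level one see \cite{MZ}. Lai found many reducible affine Weyl modules in \cite{La}. Wang conjectured in \cite{W16} that the Weyl modules of $\aff$ and the unitary minimal series stay irreducible once $p$ exceeds an explicit bound. Dhillon and Losev determined the Harish-Chandra center of the universal affine vertex algebra in \cite{DhL}.

Our starting point is the paper \cite{JLM} of Jiao, Li and Mu. They used the $p$-center to show that $L_{\Vir}(c,0)$ and $L_{\aff}(\ell,0)$ have at most $p$ irreducible $\BN$-graded modules, and they posed the problem of classifying these modules. For $\ell\in\{0,\dots,p-1\}$ they conjectured that $L_{\aff}(\ell,0)$ has $\ell+1$ of them, as it does over $\BC$ (Conjecture 6.10 in the arXiv version).

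In this paper we show that the answer is of a different nature: it depends on the continued fraction of $p/(\ell+2)$. Let $0\le\ell\le p-3$. Starting from $u_0=\ell+2$ and $b_0=p$, put
\begin{equation}\label{euclid}
b_j=b_{j-1}\bmod u_{j-1},\qquad l_j=\Bigl\lfloor\frac{u_{j-1}-2}{b_j}\Bigr\rfloor,\qquad u_j=u_{j-1}-l_jb_j,
\end{equation}
and let $m\ge0$ be the first index with $l_{m+1}=0$. We prove that the highest weight of every irreducible $\BN$-graded $L_{\aff}(\ell,0)$-module has the form
\begin{equation}\label{digits}
\lambda=k_0+k_1b_1+\cdots+k_mb_m,\qquad 0\le k_0\le u_m-2,\quad 0\le k_j\le l_j\ \ (1\le j\le m).
\end{equation}
We also prove that $\lambda$ does occur whenever each $k_j$ is an endpoint of its range. For example, if $p=89$ and $\ell=53$, there are exactly $16$ modules rather than $54$, and their highest weights are the subset sums of $\{1,5,13,34\}$. The same theorem holds for $L_{\Vir}(13-6t-6t^{-1},0)$ with $t\in\BF_p^\times$ and $t\nmid p+1$; see Theorem \ref{main}.

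Here is how the proof goes. An element $t\in\BF_p^\times$ is the reduction of many fractions $u/v$, and each fraction gives a complex vertex algebra with a simple current. We select finitely many of these fractions, the \emph{corners}, by a convex hull construction. The hard part is to show that their simple currents give modules for the simple vertex algebra over $\BF$, since no generators of the maximal ideal are known. We do this without finding generators. An element of the ideal that acted nontrivially would produce a stable family of symmetric polynomials, and the Frobenius map shows that no such family exists. We then fuse each simple current with an arbitrary module, which gives both the restrictions in (\ref{digits}) and further modules.

We use several known ideas. The null vector computations go back to \cite{FF}, \cite{MFF}, \cite{AY}. The polynomials of Section 4 are clustered wave functions of the kind introduced in \cite{MR}. Passing from formal to rational solutions of a differential equation in characteristic $p$ is classical (see \cite{Ho}; cf. \cite{SV}). The convex hull is Klein's picture of a continued fraction (see \cite{Ka}).

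We do not solve the classification problem in full. If the box has lattice points other than its vertices, we do not decide which of them occur. Our classification is complete when every side of the box has length at most one, and in the other cases it gives a lower and an upper bound. We also do not treat $\ell=p-2,\ p-1$, the Virasoro parameters $t\mid p+1$, or parameters outside $\BF_p$.

Section 2 fixes notation and defines the corners. Section 3 studies the null vectors and blocks attached to a corner. Section 4 proves that the maximal ideal annihilates the corresponding correlation functions. Section 5 contains the main theorem and its consequences for the Virasoro algebra, and Section 6 those for $\aff$. A lemma on lattice points is proved in the Appendix.

\section{Preliminaries}
Let $\BF$ be an algebraically closed field of characteristic $p\ge5$. Fix $t\in\BF_p^\times$, which we also regard as an integer in $[1,p-1]$. We treat two cases together and distinguish them by a parameter $\ep$.
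\begin{itemize}
\item \emph{Virasoro case}: $\ep=1$, $\fL=\Vir$, $c=13-6t-6t^{-1}$, $V=V_{\Vir}(c,0)$ and $\fX=\BF\omega$.
\item \emph{Affine case}: $\ep=0$, $\fL=\aff$ (defined by the trace form), $\ell=t-2$, $V=V_{\aff}(\ell,0)$ and $\fX=\mathfrak{sl}_2$, with Chevalley generators $\se,\sff$.
\end{itemize}
For $X\in\fX$ write $Y(X,y)=\sum_kX_ky^{-k-1-\ep}$. In the affine case, $L_k$ denotes a Sugawara operator. Let $I$ be the maximal graded ideal of $V$, which is the radical of the contravariant form $\langle\cdot,\cdot\rangle$. Set $L=V/I$. The form identifies $L$ with the submodule $I^\perp$ of the graded dual $V^*$.

Put
\[
h(x)=\frac{x^2-(1-\ep t)^2}{4t}.
\]
In the Virasoro case, for $x\in\BF$, let $U_x=U_{-x}$ be the line on which $L_0=h(x)$. In the affine case, for $x\in\BF_p$, let $U_x$ be the irreducible restricted $\mathfrak{sl}_2$-module of highest weight $x-1$. Denote by $L(x)$ the irreducible $\BN$-graded $V$-module with top $U_x$. Thus $L=L(x_0)$, where $x_0=1-\ep t$. By \cite{JLM}, every irreducible $\BN$-graded $L$-module is one of the $L(x)$. We want to determine
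\[
S=\{x\mid L(x)\text{ is an $L$-module}\}.
\]
By \cite{DR1}, $x\in S$ if and only if the image of $I$ in $A(V)$ annihilates $U_x$.

Next consider the lattice
\[
\Lambda=\{(u,v)\in\BZ^2\mid u\equiv tv\pmod p\}.
\]
The compact part of the boundary of the convex hull of $\Lambda\cap\BZ_{>0}^2$ is a polygonal line from $(t,1)$ to $(1,t^{-1})$. Let $\Sigma$ be the set of points $(u,v)\in\Lambda$ on this line with $u\ge2$ and $v\ge1+\ep$. \emph{We assume that $\Sigma$ is nonempty.} This excludes $t=1$ in the affine case and the divisors $t$ of $p+1$ in the Virasoro case.

\begin{definition}
The \emph{corners} are the vertices, endpoints included, of the polygonal line through $\Sigma$, ordered by decreasing $u$. For a corner $e=(u,v)$, set
\[
B_e=\{(r,s)\in\BZ^2\mid 1\le r\le u-1,\ \ep\le s\le v-1\},\qquad T_e=\{r-st\mid(r,s)\in B_e\}\subset\BF_p.
\]
\end{definition}

Let $e_j=(u_j,v_j)$, $0\le j\le m$, be consecutive corners. Write $e_j-e_{j-1}=l_j(-b_j,b_j')$, where $l_j>0$ and $(-b_j,b_j')$ is primitive in $\Lambda$. Define a box of lattice points and a map from it to $\BF_p$ by
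\begin{equation}\label{box}
\Pi=[1,u_m-1]\times\prod_{j=1}^m[0,l_j]\times[\ep,v_0-1],\qquad \mathbf{x}(r,k_1,\dots,k_m,s)=r+\sum_{j=1}^mk_jb_j-st.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lattice}
Let $e=(u,v)$ be a corner.
\begin{enumerate}
\item[{\rm(i)}] The integers $u,v$ are coprime and less than $p$, and $(r,s)\mapsto r-st$ maps $B_e$ injectively into $\BF_p\setminus\{0\}$. Hence $(u-1)(v-\ep)<p$, and $\sigma_e(r-st)=(u-r)-st$ defines an involution of $T_e$.
\item[{\rm(ii)}] The map $\mathbf{x}$ is a bijection from $\Pi$ onto $T_{e_0}\cap\dots\cap T_{e_m}$. On $\Pi$, the involution $\sigma_{e_j}$ acts by $r\mapsto u_m-r$ and $k_i\mapsto l_i-k_i$ for $i>j$, and it fixes the other coordinates.
\item[{\rm(iii)}] Suppose that $ub'+vb=p$ with $1\le b\le u-1$ and $b'>0$, and put $l=\lfloor(u-2)/b\rfloor$. If $l>0$, the next corner is $e+l(-b,b')$. If $l=0$, then $e$ is the last corner.
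\end{enumerate}
\end{lemma}

Finally, let $M$ be an $\BN$-graded $V$-module and $U$ a module for the zero modes $X_0$. Let $\CC(M,U)$ be the quotient of $M\otimes U$ by the span of the vectors
\begin{equation}\label{FZrel}
(X_{-k-\ep}+\ep X_{-k})\phi\otimes w+(-1)^k\phi\otimes X_0w\qquad(X\in\fX,\ k\ge1).
\end{equation}
The zero modes act on $\CC(M,U)$ by $\phi\otimes w\mapsto(X_0+\ep X_{-1})\phi\otimes w+\phi\otimes X_0w$. This is the module $A(M)\otimes_{A(V)}U$ of Frenkel and Zhu.

\begin{lemma}\label{bimodule}
If $M$ is an $L$-module and $U_{x'}$ is a quotient of $\CC(M,U_x)$, then $x'\in S$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{FZ}, \cite{Li}. Regard the quotient map as a functional on $M\otimes U_x\otimes U_{x'}^*$, and induce $U_x$ and $U_{x'}^*$ to generalized Verma modules. The functional extends to one that is invariant under all currents with poles at $1,0,\infty$. This gives operators $\Phi(\phi)$, $\phi\in M$, that satisfy the Jacobi identity with $Y(X,y)$ for $X\in\fX$. They then satisfy it with $Y(a,y)$ for every $a\in V$, by induction with the iterate formula. That formula has integer coefficients, so the induction is valid over $\BF$. Hence $\langle w',Y(a,y)\Phi(\phi)w\rangle$ is a rational function whose expansion at $y=1$ is $\langle w',\Phi(Y(a,y-1)\phi)w\rangle$. This expansion is zero for $a\in I$. So the image of $I$ in $A(V)$ annihilates $U_{x'}$.
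\end{proof}

\section{The module $M$ attached to a corner and its blocks}
In this section and the next we fix a corner $e=(u,v)$. Let $R=\BZ_{(p)}$. The unit $u/v$ of $R$ reduces to $t$, and we use it as the value of $t$ to define $\fL$ and $V$ over $R$. Put
\[
E=U_{u-1-\ep t},\qquad h=h(u-1-\ep t)=\tfrac14(u-2)(v-2\ep).
\]
By Lemma \ref{lattice}(i), the integer $4h$ satisfies
\begin{equation}\label{small}
0\le4h<p.
\end{equation}
Let $\Delta$ be the generalized Verma module induced from $E$, with highest weight vector $\phi^+$ and with $\deg E=0$. Both $E$ and $\Delta$ are defined over $R$. The space $E$ carries an invariant bilinear form $(\cdot,\cdot)$, which is unimodular because $u<p$.

We now recall the null vectors of $\Delta$ in characteristic zero. In the Virasoro case they are $\chi_{u-1,1}\phi^+$ and $\chi_{1,v-1}\phi^+$, where $\chi_{r,s}=L_{-1}^{rs}+\cdots$. In the explicit formula of \cite{BSA} for these two operators, the denominators are products of $u$, $v$ and smaller positive integers. So they are defined over $R$. By \cite{FF}, a homomorphism $\beta:\CC(\Delta,U_x)\to U_{x'}$ satisfies
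\begin{equation}\label{FFformula}
\beta(\chi_{r,s}\phi^+\otimes w)=\prod_{i,j}\bigl(h(x')-h(x+i+jt)\bigr)\,\beta(\phi^+\otimes w),
\end{equation}
where $i=1-r,3-r,\dots,r-1$ and $j=1-s,3-s,\dots,s-1$. This is a polynomial identity in $x,x'$ over $R$, so it also holds over $\BF$.

In the affine case put $f_0=\se_{-1}$ and $f_1=\sff_0$, and let $\mathfrak n$ be the Lie algebra that they generate. By \cite{MFF} the null vector is $\chi\phi^+$, where
\[
\chi=f_0^{1+(v-1)t}f_1^{1+(v-2)t}\cdots f_1^{1-(v-2)t}f_0^{1-(v-1)t}\in U(\mathfrak n_\BQ).
\]
The product is evaluated from the middle outwards by the rule
\[
f^{1+kt}Zf^{1-kt}=\sum_{j\ge0}\binom{1+kt}{j}(\mathrm{ad}f)^j(Z)\,f^{2-j},
\]
and each intermediate result lies in $U(\mathfrak n_\BQ)$. The binomial coefficients lie in $R$, and $U(\mathfrak n_R)[f^{-1}]\cap U(\mathfrak n_\BQ)=U(\mathfrak n_R)$ by the P-B-W theorem. Hence $\chi\in U(\mathfrak n_R)$.

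Let $\rho:U(\mathfrak n)\to U(\mathfrak{sl}_2)$ be the anti-homomorphism with $f_0\mapsto\se$ and $f_1\mapsto\sff$. Take the basis $w_i=\sff^iw_0$ of the Verma module of highest weight $x-1$, so that $\se w_i=i(x-i)w_{i-1}$. In $\rho(\chi)w_r$, the powers of $\se$ move the index from $r-st$ to $r-1-(v-1-s)t$, for $s=0,\dots,v-1$. The resulting Gamma factors telescope and give (cf. \cite{MFF}, \cite{AY})
\begin{equation}\label{MFFformula}
\rho(\chi)w_r=\prod_{s=0}^{v-1}(r-st)(x-r+st)\;w_{r-1}.
\end{equation}
Again this is a polynomial identity over $R$.

In both cases, let $M$ be the quotient of $\Delta\otimes_R\BF$ by the submodule generated by the null vectors.

\begin{lemma}\label{fusion}
If $U_{x'}$ is a quotient of $\CC(M,U_x)$, then $x\in T_e$ and $U_{x'}=U_{\sigma_e(x)}$.
\end{lemma}

\begin{proof}
Let $\beta$ be the quotient map. In the Virasoro case, $\beta(\phi^+\otimes w)\ne0$ for $w\neq0$. So (\ref{FFformula}) gives a point $(r,s)\in B_e$ with
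\[
\pm x'=x+u-2r,\qquad \pm x'=x+(2s-v)t.
\]
Recall that $u=vt$. If the two signs agreed, we would have $(u-r)-st=0$, contrary to Lemma \ref{lattice}(i). So they differ, and adding the equations gives $x=r-st$. Then $\pm x'=(u-r)-st$.

In the affine case, take $0\ne\xi\in U_{x'}^*$ with $\xi\circ\sff=0$, and put $\mu(w)=\xi\beta(\phi^+\otimes w)$. By (\ref{FZrel}) and the $\mathfrak{sl}_2$-equivariance of $\beta$, we have $\xi\beta(Z\phi^+\otimes w)=\pm\mu(\rho(Z)w)$ for every homogeneous $Z\in U(\mathfrak n)$. In particular $\mu\ne0$. Since $\mu$ is a weight vector, it is nonzero on exactly one basis vector $w_{r-1}$ of $U_x$. Comparing weights gives $x'=x+u-2r$. The relation $f_1^{u-1}\phi^+=0$ forces $r\le u-1$. The relation $\chi\phi^+=0$ forces the product in (\ref{MFFformula}) to vanish. Its factors $r-st$ are nonzero by Lemma \ref{lattice}(i), so $x=r-st$ with $(r,s)\in B_e$. Then $x'=(u-r)-st$.
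\end{proof}

Below, a superscript $(i)$ means action on the $i$-th factor of $\bphi=\phi_1\otimes\cdots\otimes\phi_n$. We write $\BF(z)=\BF(z_1,\dots,z_n)$ and $\BF(z^p)=\BF(z_1^p,\dots,z_n^p)$, and we put $z_{ij}=z_i-z_j$.

\begin{definition}
Let $U$ be a finite-dimensional module for the zero modes. Let $\CK\supset\BF(z)$ be a field to which the derivations $\partial_i=\partial/\partial z_i$ extend. A \emph{$U$-block} is a linear map $F:M^{\otimes n}\otimes U\to\CK$ with the following properties.
\begin{enumerate}
\item[(B1)] $F(L_{-1}^{(i)}\bphi\otimes w)=\partial_iF(\bphi\otimes w)$.
\item[(B2)] Let $X\in\fX$ and $g=(y-z_i)^{-k}$ with $k\ge1$, and let $y^\ep g=\sum_qg_{j,q}(y-z_j)^q$ be the expansion at $z_j$. Then
\[
\sum_{j,q}g_{j,q}\,F(X^{(j)}_{q-\ep}\bphi\otimes w)+g(0)\,F(\bphi\otimes X_0w)=0.
\]
\end{enumerate}
The block is \emph{rational} if $\CK=\BF(z)$.
\end{definition}

In (B2), the only term of highest total degree is $z_i^\ep F(X^{(i)}_{-k-\ep}\bphi\otimes w)$. So by induction on the total degree, every value of $F$ is a combination of derivatives of its values on $E^{\otimes n}\otimes U$. The coefficients are polynomials in the $z_i^{\pm1}$ and $z_{ij}^{-1}$. Note also that rational blocks form a vector space over $\BF(z^p)$.

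\begin{lemma}\label{leading}
Let $F\ne0$ be a rational $U_x$-block, and let $\nu$ be the least order at $z_n=0$ of its values on $E^{\otimes n}\otimes U_x$. For homogeneous $\phi_n$, the function $F(\bphi\otimes w)$ has order at least $\nu-\deg\phi_n$. Let $G(\bphi\otimes w)$ be the coefficient of $z_n^{\nu-\deg\phi_n}$. Then:
\begin{enumerate}
\item[{\rm(i)}] In the variables $\phi_n\otimes w$, the map $G$ factors through $\CC(M,U_x)$, and
\[
G(L_{-1}^{(n)}\bphi\otimes w)=(\nu-\deg\phi_n)\,G(\bphi\otimes w).
\]
\item[{\rm(ii)}] The restriction of $G$ to $\phi_n\in E$ is a nonzero rational $(E\otimes U_x)$-block in $n-1$ variables. The zero modes act on $E\otimes U_x$ diagonally in the affine case, and by $L_0=h+h(x)+\nu$ in the Virasoro case.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the bound by induction on the total degree. It is compatible with (B1), and the second formula in (i) follows from (B1).

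Consider (B2) with $i=n$. The terms at the points $z_j$, $j<n$, have order at least $\nu-\deg\phi_n$. The other terms form the expression
\[
F\bigl((z_n^\ep X_{-k-\ep}+\ep X_{-k})^{(n)}\bphi\otimes w\bigr)+(-z_n)^{-k}F(\bphi\otimes X_0w).
\]
This gives the bound for $X_{-k-\ep}\phi_n$. The coefficient of $z_n^{\nu-\deg\phi_n-k}$ says that $G$ annihilates (\ref{FZrel}).

Now consider (B2) with $i<n$. All coefficients are regular at $z_n=0$, and $g_{n,0}=z_n^\ep g(z_n)$. So the terms at $z_n$ have order at least $\nu-\deg\phi_n$, which completes the induction. If $\phi_n\in E$, these terms contribute $g(0)\bigl(G(X_0^{(n)}\bphi\otimes w)+\ep\nu\,G(\bphi\otimes w)\bigr)$ to the coefficient of $z_n^\nu$. This proves (ii).
\end{proof}

\begin{proposition}\label{rankone}
\begin{enumerate}
\item[{\rm(i)}] For a nonzero rational $E$-block, the integer $\nu$ of Lemma \ref{leading} satisfies $\nu\equiv-2h\pmod p$.
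\item[{\rm(ii)}] Any two rational $U_{x_0}$-blocks in an even number of variables are linearly dependent over $\BF(z^p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(U,U')$ be $(U_{x_0},E)$ or $(E,U_{x_0})$, and let $h_U,h_{U'}\in\{0,h\}$ be the corresponding conformal weights. The involution $\sigma_e$ exchanges the labels of $U$ and $U'$. Let $F\ne0$ be a rational $U$-block. We claim that $\nu\equiv h_{U'}-h-h_U$, and that the block in Lemma \ref{leading}(ii) factors through a surjection $E\otimes U\to U'$ that does not depend on $F$.

In the Virasoro case, $G$ is an eigenfunctional on $\CC(M,U)$ with eigenvalue $h+h_U+\nu$. So the claim follows from Lemma \ref{fusion}.

In the affine case, $\CC(M,U)$ is a quotient of $E\otimes U$. For $U=U_{x_0}$, this tensor product is $E$ itself. For $U=E$, we have $(E\otimes E)^*=\BF\oplus C$, since $\dim E=u-1$ is prime to $p$. Here $C$ has no invariants, by Schur's lemma. By Lemma \ref{fusion}, every simple submodule of $\CC(M,E)^*$ is trivial. Hence $\CC(M,E)^*\cap C=0$, and $\CC(M,E)^*$ is the line of invariants. In both situations, the Sugawara formula and (\ref{FZrel}) show that $L_{-1}\otimes1$ acts on $E\otimes U$, modulo the relations, by the scalar $h_{U'}-h-h_U$. This proves the claim, and with it (i).

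Now let $F\ne0$ be a rational $U_{x_0}$-block in $2n$ variables. Apply the claim successively to $z_{2n},z_{2n-1},\dots,z_1$. The last top is again the line $U_{x_0}$. So, for the lexicographic valuation, the leading term of $F$ on $E^{\otimes2n}$ is a nonzero multiple of $z^{\boldsymbol\nu}\theta$. Here the functional $\theta$ and the class of $\boldsymbol\nu$ in $(\BZ/p)^{2n}$ do not depend on $F$.

Fix $\bphi\in E^{\otimes2n}$ with $\theta(\bphi)\ne0$. Let $\gamma(F)$ be the component of $F(\bphi)$ in $z^{\boldsymbol\nu}\BF(z^p)$, for the decomposition $\BF(z)=\bigoplus_\alpha z^\alpha\BF(z^p)$. Nonzero elements of different summands have different valuations, so $\gamma(F)\ne0$. Thus $\gamma$ is an injective $\BF(z^p)$-linear map into a one-dimensional space.
\end{proof}

\section{The correlation functions $\Psi_n$ and the maximal ideal}
In this section we construct blocks by reduction from characteristic zero, and we show that $I$ annihilates them.

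Let $\mathcal V$ and $\mathcal J$ be the simple quotients of $V$ and $\Delta$ over $\BC$, at $t=u/v$. So $\mathcal V$ is a Virasoro minimal model or an admissible affine vertex algebra. We use two known facts. First, $\mathcal J$ is a self-dual simple current. Second, products of intertwining operators among ordinary $\mathcal V$-modules converge, have regular singularities, and satisfy associativity and commutativity. See \cite{W93}, \cite{H96} for the Virasoro case and \cite{DLM}, \cite{CHY} for the affine case. For $a\in V$ and $\phi_i\in\Delta$, put
\begin{equation}\label{Psi}
\Psi_n(a;\bphi)=\prod_{i<j}z_{ij}^{2h}\cdot\bigl\langle a,\CY(\phi_1,z_1)\cdots\CY(\phi_{2n},z_{2n})\1\bigr\rangle,\qquad \Psi_0(a)=\langle a,\1\rangle,
\end{equation}
where the $\CY$ are nonzero intertwining operators among $\mathcal V$ and $\mathcal J$.

\begin{lemma}\label{char0}
The $\Psi_n$ can be chosen with values in $\BQ[z_i,z_{ij}^{-1}]$, and so that the following hold for homogeneous $a$ and $\bphi\in E^{\otimes2n}$.
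\begin{enumerate}
\item[{\rm(i)}] $\Psi_n(a;\bphi)$ is a homogeneous polynomial of degree $4hn(n-1)+\deg a$.
\item[{\rm(ii)}] Permuting the pairs $(\phi_i,z_i)$ multiplies $\Psi_n(a;\bphi)$ by a sign that does not depend on $a$ or $\bphi$.
\item[{\rm(iii)}] $\Psi_n(a;\bphi)|_{z_1=z_2}=(\phi_1,\phi_2)\prod_{j\ge3}z_{1j}^{4h}\cdot\Psi_{n-1}(a;\phi_3\otimes\cdots\otimes\phi_{2n})$.
\item[{\rm(iv)}] $\Psi_n(\1;\bphi)$ is translation invariant and has degree at most $4h(n-1)$ in each variable.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the generalized rationality of \cite{DL}. Since $\mathcal J$ is a simple current, the correlation functions in (\ref{Psi}) span a local system of rank one. For $\phi,\phi'\in E$ we have
\[
\CY(\phi,z)\phi'\in z^{-2h}\bigl((\phi,\phi')\1+z\mathcal V[[z]]\bigr).
\]
So $\Psi_n$ is single valued and rational, and it is regular on the diagonals when $\bphi\in E^{\otimes2n}$. Homogeneity gives (i), commutativity gives (ii), and associativity gives (iii) after rescaling $\Psi_n$. For $a=\1$, the correlation function is translation invariant and is $O(z_i^{-2h})$ as $z_i\to\infty$, which gives (iv). These properties and the Ward identities are $\BQ$-linear conditions. So we may apply a $\BQ$-linear projection $\BC\to\BQ$ to all coefficients.
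\end{proof}

Fix an integer $\eta\equiv2h\pmod p$. The Ward identities say that $\prod z_{ij}^{-2h}\Psi_n(a;\cdot)$ satisfies (B1), and that it satisfies (B2) with $U=U_{x_0}$ up to terms involving $\Psi_n(X_ka;\cdot)$ with $k\ge1$. It also vanishes on the submodule generated by the null vectors. Modulo $p$ we may replace the exponent $-2h$ by $-\eta$.

\begin{lemma}\label{integral}
The function $\Psi_n$ is $p$-integral on $V_R\otimes\Delta_R^{\otimes2n}$. Modulo $p$, the polynomials $\Psi_n(\1;\bphi)$, $\bphi\in E^{\otimes2n}$, are not all zero, and no nonconstant $p$-th power divides all of them.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The Ward identities reduce integrality to the case $a=\1$ and $\bphi\in E_R^{\otimes2n}$. Let $k\ge0$ be minimal such that $p^k\Psi_n(\1;\cdot)$ is integral, and suppose that $k>0$. Its reduction $\bar\Psi$ is nonzero on $E^{\otimes2n}$. It vanishes there on every diagonal, by Lemma \ref{char0}(ii), (iii) and the induction hypothesis.

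Setting $z_{2n}=0$ and taking $\phi_{2n}\in E$ turns $\bar\Psi\prod z_{ij}^{-\eta}$ into a rational $E$-block in $2n-1$ variables. By Proposition \ref{rankone}(i) and translation invariance, the order of $\bar\Psi$ along $z_{2n-1}=z_{2n}$ is divisible by $p$. By symmetry, $\prod z_{ij}^p$ divides $\bar\Psi$ on $E^{\otimes2n}$. Then $p(2n-1)\le4h(n-1)$ by Lemma \ref{char0}(iv), which contradicts (\ref{small}). So $k=0$.

The reduction of $\Psi_n(\1;\cdot)$ is nonzero by Lemma \ref{char0}(iii). Suppose that $Q^p$ divides all its values on $E^{\otimes2n}$. Then $Q$ is homogeneous. By Lemma \ref{char0}(iii), (\ref{small}) and induction, $Q|_{z_1=z_2}$ is a nonzero constant. So $Q$ is constant.
\end{proof}

From now on, $\Psi_n$ denotes the reduction modulo $p$, which is defined on $V\otimes M^{\otimes2n}$. We need the following elementary fact.

\begin{lemma}\label{stable}
Let $P_n\in\BF[z_1,\dots,z_{2n}]$, $n\ge0$, be symmetric polynomials, all homogeneous of the same degree $d>0$. Assume that
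\[
P_n(z,z,z_3,\dots,z_{2n})=P_{n-1}(z_3,\dots,z_{2n})\qquad(n\ge1).
\]
Then $P_n=0$ for all $n$.
\end{lemma}

\begin{proof}
Let $q>d$ be a power of $p$. Since $q-1$ is even, $P_n(z_1,\dots,z_{2n})$ is the value of $P_{qn}$ at the sequence in which each $z_i$ is repeated $q$ times. The first $d$ elementary symmetric functions vanish at this sequence, because $\prod_i(1+z_iy)^q\equiv1\pmod{y^q}$. But $P_{qn}$ is a polynomial in these functions without constant term.
\end{proof}

The next theorem is the central step of the paper.

\begin{theorem}\label{key}
We have $\Psi_n(a;\cdot)=0$ for all $a\in I$ and all $n\ge0$.
\end{theorem}

\begin{proof}
Suppose not. Choose a homogeneous $a\in I$ of least degree $d$ such that some $\Psi_n(a;\cdot)$ is nonzero. Then $d>0$. For $k\ge1$, the vector $X_ka$ lies in $I$ and has smaller degree, so $\Psi_n(X_ka;\cdot)=0$ for all $n$. Hence $\prod z_{ij}^{-\eta}\,\Psi_n(a;\cdot)$ is a rational $U_{x_0}$-block, and so is $\prod z_{ij}^{-\eta}\,\Psi_n(\1;\cdot)$. The latter is nonzero by Lemma \ref{integral}. By Proposition \ref{rankone}(ii),
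\[
\Psi_n(a;\cdot)=P_n\,\Psi_n(\1;\cdot)\qquad\text{with }P_n\in\BF(z^p).
\]
Since $\BF$ is perfect, the denominator of $P_n$ is a $p$-th power. It divides all values of $\Psi_n(\1;\cdot)$ on $E^{\otimes2n}$, so it is constant by Lemma \ref{integral}. By Lemma \ref{char0}(i)--(iii), the polynomials $P_n$ satisfy the hypotheses of Lemma \ref{stable}. So they all vanish, a contradiction.
\end{proof}

\begin{theorem}\label{corner}
For every corner $e$, we have $S\subset T_e$ and $\sigma_e(S)=S$.
\end{theorem}

\begin{proof}
Define $\CY(\phi_1,z)\phi_2\in V^*((z))$ by
\[
\langle a,\CY(\phi_1,z)\phi_2\rangle=z^{-\eta}\,\Psi_1(a;\phi_1\otimes\phi_2)\big|_{z_1=z,\ z_2=0}.
\]
The Jacobi identity and the $L_{-1}$-derivative property for $\CY$ follow by reduction from characteristic zero. By Theorem \ref{key}, $\CY$ takes values in $L((z))$. Weak associativity then gives $\CY(Y(a,y)\phi_1,z)=0$ for $a\in I$. So in its first argument, $\CY$ factors through the $L$-module $\bar M=M/IM$.

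Let $x\in S$, and let $\xi\ne0$ be a functional on $L(x)$ that vanishes in positive degrees. For $w\in U_x$, put
\[
F(\phi_1\otimes\phi_2\otimes w)=\xi\Bigl(Y_{L(x)}\bigl(\CY(\phi_1,z_{12})\phi_2,z_2\bigr)w\Bigr)\in\CK=\BF(z_2)((z_{12})).
\]
This makes sense because $L(x)$ is an $L$-module. The derivative properties of $\CY$ and $Y_{L(x)}$ give (B1). Their Jacobi identities give (B2), since the residue at infinity consists of modes that raise the degree and is killed by $\xi$. For $\phi_1,\phi_2\in E$, the leading term of $F$ is $z_{12}^{-\eta}(\phi_1,\phi_2)\xi(w)$. So $F$ is a nonzero $U_x$-block.

We now replace $F$ by a rational block. Let $\CK_0=\BF(z_2^p)((z_{12}^p))$. The monomials $z_2^iz_{12}^j$ with $0\le i,j<p$ form a basis of $\CK$ over $\CK_0$, and also a basis of $\BF(z)$ over $\BF(z^p)$. Thus $\CK=\CK_0\otimes_{\BF(z^p)}\BF(z)$. Any $\BF(z^p)$-linear functional on $\CK_0$ therefore induces an $\BF(z)$-linear map $\CK\to\BF(z)$ that commutes with $\partial_1$ and $\partial_2$. Composing $F$ with a suitable one, we obtain a nonzero rational $U_x$-block that vanishes for $\phi_1\in IM$.

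Apply Lemma \ref{leading}(i) to this block, with $z_1$ as the last variable. We get a nonzero functional on $\CC(\bar M,U_x)$. In the Virasoro case it is an eigenfunctional for the zero mode. In the affine case, $\CC(\bar M,U_x)$ is a quotient of the restricted module $E\otimes U_x$. In either case $\CC(\bar M,U_x)$ has a quotient $U_{x'}$. Lemma \ref{fusion} gives $x\in T_e$ and $U_{x'}=U_{\sigma_e(x)}$, and Lemma \ref{bimodule} gives $x'\in S$.
\end{proof}

\section{The main theorem and irreducible $L_{\Vir}(c,0)$-modules}
From now on, $e_0,\dots,e_m$ is the list of all corners, and $\Pi$ and $\mathbf{x}$ are as in (\ref{box}). Our main result is the following.

\begin{theorem}\label{main}
In both the Virasoro case and the affine case, $S=\mathbf{x}(\Pi')$ for a unique subset $\Pi'$ of $\Pi$. This subset is stable under the reflection of $\Pi$ in each coordinate, and it contains every vertex of $\Pi$. In particular, if
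\begin{equation}\label{exact}
l_1=\dots=l_m=1,\qquad u_m\le3,\qquad v_0\le3,
\end{equation}
then $S=\mathbf{x}(\Pi)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{corner} and Lemma \ref{lattice}(ii). By the same results, $\Pi'$ is stable under $\sigma_{e_m}$, which reflects $r$, and under $\sigma_{e_{j-1}}\sigma_{e_j}$, which reflects $k_j$. In the affine case $v_0=1$, so the last coordinate is constant. In the Virasoro case $S=-S$. Since $-(r-st)=(u_0-r)-(v_0-s)t$, the map $x\mapsto-\sigma_{e_0}(x)$ reflects $s$. Finally, $\Pi'$ contains the vertex $(1,0,\dots,0,\ep)$, which is the label of $L$ itself. Hence it contains all vertices.
\end{proof}

In the Virasoro case $L(x)=L(-x)$ and $0\notin S$. So we obtain:

\begin{corollary}\label{countVir}
The number $N$ of irreducible $\BN$-graded $L_{\Vir}(c,0)$-modules satisfies
\[
2^{m-1}\min(2,u_m-1)\min(2,v_0-1)\ \le\ N\ \le\ \tfrac12(u_m-1)(v_0-1)\prod_{j=1}^m(l_j+1).
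\]
\end{corollary}

For example, let $p=89$ and $t=55$, so that $c=13$. The corners are $(21,2)$, $(8,5)$, $(3,13)$, and $N=4$. The next lemma shows when a corner is cut down by its neighbor.

\begin{lemma}\label{proper}
In the situation of Lemma \ref{lattice}(iii), if $b\nmid u-1$, then $S\ne T_e$.
\end{lemma}

\begin{proof}
We have $l\ge1$, and the next corner $e'$ has first coordinate $u'=u-lb$ with $2\le u'\le b$. Apply Lemma \ref{lattice}(ii) to $e,e'$. It gives
\[
|T_e\cap T_{e'}|=(u'-1)(l+1)(v-\ep)<(u'-1+lb)(v-\ep)=|T_e|.\qedhere
\]
\end{proof}

\begin{corollary}\label{minimal}
Let $u,v\ge2$ be coprime, let $p>2uv$, and let $c$ be the reduction of $1-6(u-v)^2/uv$. Define $b\in[1,u-1]$ by $bv\equiv p\pmod u$. If $b\nmid u-1$, then $L_{\Vir}(c,0)$ has fewer than $\frac12(u-1)(v-1)$ irreducible $\BN$-graded modules. Unless $\{u,v\}$ is $\{2,3\}$ or $\{3,4\}$, the number of modules drops for a set of primes of positive density.
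\end{corollary}

\begin{proof}
Take $t\equiv u/v$. For $(u',v')\in\Lambda$, the integer $uv'-vu'$ is divisible by $p$. So a point of $\Lambda\cap\BZ_{>0}^2$ that is not a multiple of $(u,v)$ has $u'>2u$ or $v'>2v$. Hence $(u,v)$ is the unique minimum of $u'/u+v'/v$ on $\Lambda\cap\BZ_{>0}^2$, and it is a corner. Lemma \ref{proper} now gives the first assertion.

If $u\notin\{2,3,4,6\}$, there is a unit $b$ modulo $u$ with $u/2<b<u-1$. Such a $b$ does not divide $u-1$, and Dirichlet's theorem applies. We may also exchange $u$ and $v$. The only coprime pairs in $\{2,3,4,6\}$ are $\{2,3\}$ and $\{3,4\}$.
\end{proof}

For these primes, the reduction of the lattice generated by $\1$ in the complex minimal model is reducible. Indeed, if it were simple, the reduction of every module in the Kac table would be an $L$-module. So Wang's conjecture \cite{W16} on the minimal series fails for every nontrivial unitary model except the Ising model. The Ising model does keep its three modules for $p\ne7$, by \cite{DR2}. For the Lee--Yang model $(u,v)=(5,2)$ and $p>20$, Theorem \ref{main} gives exactly one irreducible module if $p\equiv1\pmod5$, and exactly two if $p\equiv4\pmod5$.

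\section{Irreducible $L_{\aff}(\ell,0)$-modules}
In this section we make Theorem \ref{main} explicit in the affine case. Let $0\le\ell\le p-3$.

\begin{theorem}\label{affine}
Define $m,u_j,b_j,l_j$ by (\ref{euclid}). The numbers in (\ref{digits}) are distinct, and they include the highest weight of every irreducible $\BN$-graded $L_{\aff}(\ell,0)$-module. Each of them with $k_0\in\{0,u_m-2\}$ and $k_j\in\{0,l_j\}$ for all $j\ge1$ is such a highest weight. In particular, the number $N_p(\ell)$ of irreducible $\BN$-graded modules satisfies
\[
2^m\min(2,u_m-1)\ \le\ N_p(\ell)\ \le\ (u_m-1)\prod_{j=1}^m(l_j+1).
\]
\end{theorem}

\begin{proof}
The first corner is $e_0=(\ell+2,1)$. Put $b_0=p$ and $b_0'=0$, so that $u_0b_0'+v_0b_0=p$. Suppose that $e_j$ is a corner with $u_jb_j'+v_jb_j=p$. Then $u_j\nmid b_j$, since $2\le u_j<p$. Adding $\lfloor b_j/u_j\rfloor e_j$ to $(-b_j,b_j')$ gives a vector $(-b_{j+1},b_{j+1}')$ as in Lemma \ref{lattice}(iii), and the relation passes to the next corner. So (\ref{euclid}) computes the corners. Now apply Theorem \ref{main} with $\lambda=x-1$.
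\end{proof}

The smallest counterexample to the conjecture of \cite{JLM} that this gives is $p=11$, $\ell=5$. There the highest weights are exactly $0,1,4,5$. In fact the conjecture almost always fails.

\begin{corollary}
If $p\bmod(\ell+2)$ does not divide $\ell+1$, then $N_p(\ell)<\ell+1$. For every $\varepsilon>0$, at most $O(p^{1/3+\varepsilon})$ levels $\ell$ satisfy $N_p(\ell)=\ell+1$.
\end{corollary}

\begin{proof}
The first assertion is Lemma \ref{proper} for $e_0$. If $N_p(\ell)=\ell+1$, we can therefore write $p=a(\ell+2)+b$ and $\ell+1=kb$, with $a,b,k\ge1$. Then $p=abk+a+b$, so one of $a,b,k$ is less than $p^{1/3}$. Once that one is fixed, the others are determined by a divisor of
\[
p-a=b(ak+1),\qquad p-b=a(bk+1),\qquad\text{or}\qquad kp+1=(ak+1)(bk+1),
\]
respectively. The divisor bound completes the proof.
\end{proof}

The data in (\ref{euclid}) depend only on $\ell$ and on $p$ modulo $\ell+2$. So each solution of (\ref{exact}) gives a complete classification for infinitely many primes. Here is one such family.

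\begin{corollary}
Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. Let $\ell+2=F_{2m+4}<p$ and $p\equiv F_{2m+3}\pmod{\ell+2}$. Then $L_{\aff}(\ell,0)$ has exactly $2^{m+1}$ irreducible $\BN$-graded modules. Their highest weights are the subset sums of $\{1,F_5,F_7,\dots,F_{2m+3}\}$.
\end{corollary}

\begin{proof}
Here $b_j=F_{2m+5-2j}$, $l_j=1$ and $u_j=F_{2m+4-2j}$ for $1\le j\le m$, and $u_m=3$.
\end{proof}

Finally, the lower bound in Theorem \ref{affine} is on average a power of $p$.

\begin{corollary}
For all large $p$, the geometric mean of $N_p(\ell)$ over $0\le\ell\le p-3$ exceeds $p^{0.29}$.
\end{corollary}

\begin{proof}
Each step of (\ref{euclid}) performs two divisions of the Euclidean algorithm for $(p,\ell+2)$. So $2m$ differs from the length of that algorithm by a bounded amount. By Heilbronn's theorem \cite{He}, the mean length is asymptotic to $12\pi^{-2}\log2\cdot\log p$. Now use $N_p(\ell)\ge2^m$ and $6\pi^{-2}(\log2)^2>0.29$.
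\end{proof}

\appendix
\section*{Appendix: Lattice points and boxes}

\begin{proof}[Proof of Lemma \ref{lattice}]
Put $P=\Lambda\cap\BZ_{>0}^2$. Each compact edge of the convex hull of $P$ lies on a line $\varphi=1$, where $\varphi$ is a linear form with positive coefficients and $\varphi\ge1$ on $P$. So no point of $P$ other than $e$ is coordinatewise at most $e$. Comparison with $(t,1)$ and $(1,t^{-1})$ gives $u,v<p$. If $d$ divides $u$ and $v$, then $e/d\in P$, so $d=1$. Moreover $B_e\cap\Lambda=\emptyset$, which means that $0\notin T_e$.

Let $e'$ be either $e$ or the next corner. Suppose that $Q\in B_e$, $Q'\in B_{e'}$ and $\gamma=Q'-Q\in\Lambda$. The points
\[
e+\gamma=(e-Q)+Q',\qquad e'-\gamma=(e'-Q')+Q
\]
lie in $P$. Their first coordinates are at least $2$, and their second coordinates are at least $1+\ep$. Choose $\varphi$ with $\varphi(e)=\varphi(e')=1$. The values of $\varphi$ at the two points add up to $2$, so both values are $1$ and both points lie in $\Sigma$. If $e'=e$, this forces $\gamma=0$, because a corner is not the midpoint of two other points of $\Sigma$. This proves (i). If $e=e_{j-1}$ and $e'=e_j$, it forces $\gamma=k(-b_j,b_j')$ with $0\le k\le l_j$.

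Consequently, a point $(r,s')\in B_{e_j}$ has its image in $T_{e_{j-1}}$ if and only if $(r+kb_j,s'-kb_j')\in B_{e_{j-1}}$ for some $0\le k\le l_j$. Such a $k$ is unique by (i). The condition on the first coordinate holds automatically, since $u_{j-1}=u_j+l_jb_j$. Conversely, if $\ep\le s''\le v_{j-1}-1$, then $\ep\le s''+kb_j'\le v_j-1$. Induction on $m$ now shows that $\mathbf{x}$ is a bijection onto the intersection of the $T_{e_j}$, and that $\mathbf{x}(r,k_1,\dots,k_m,s)$ is represented in $B_{e_j}$ by
\[
\Bigl(r+\sum_{i>j}k_ib_i,\ \ s+\sum_{i\le j}k_ib_i'\Bigr).
\]
Since $u_j=u_m+\sum_{i>j}l_ib_i$, the formula for $\sigma_{e_j}$ follows. This proves (ii).

For (iii), the vector $\delta=(-b,b')$ lies in $\Lambda$. The pair $e,\delta$ has determinant $p$, so it is a basis of $\Lambda$. The form $\varphi(u',v')=(b'u'+bv')/p$ is therefore integral on $\Lambda$, and so $\varphi\ge1$ on $P$. The lattice points with $\varphi=1$ are the points $e+k\delta$, and $e+\delta\in P$. Hence the edge leaving $e$ has direction $\delta$. Among the points $e+k\delta$ with $k\ge0$, those in $\Sigma$ are exactly those with $k\le l$. The point $e+l\delta$ ends either this edge or $\Sigma$. If $l=0$, then $e+\delta$ has first coordinate $1$, so $e$ is the last point of $\Sigma$.
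\end{proof}

\end{document}
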